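\documentclass[reqno,a4paper,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dimB}{\overline{\dim}_B\,}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Dimension thresholds for $\Theta$-phase retrieval]{Sharp dimension thresholds for phase retrieval under unimodular constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\Theta$-phase retrieval ($\Theta$-PR), inner products are known only up to factors from a set $\Theta$ in the unit circle. Liehr and Szczepanski proved that $2d$ generic vectors do $\Theta$-PR in $\C^d$ if $\Theta$ is countable. We remove the countability assumption. If $\Theta$ has packing dimension at most $s<1$, then almost every system of more than $(4d-2)/(2-s)$ vectors does $\Theta$-PR. This is sharp for all $d$ and $s$: there is a compact set $\Theta_s$ of dimension at most $s$ such that, at or below the threshold, $\Theta_s$-PR is equivalent to classical phase retrieval for almost every system. For $d=2^k+1$ we determine the exact worst-case minimal number of vectors, and show that every integer from $2d$ to $4d-4$ is a minimal number. For exponential systems in $L^2[0,a]$ and phase sets of upper box dimension at most $s$, we find the critical density $2a/(1-s)$. In particular, a random perturbation of a lattice of density greater than $2a$ does $\Theta$-PR for all finite $\Theta$ at once.
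\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ be a complex Hilbert space, with inner product linear in the first argument, and let $\T$ be the unit circle. Suppose that each measurement $\langle f,g\rangle$ of a vector $f$ is corrupted by an unknown rotation taken from a known non-empty set $\Theta\subseteq\T$. Liehr and Szczepanski \cite{LS} formalized the resulting uniqueness problem as follows.

\begin{definition}
A system $\G\subseteq H$ does \emph{$\Theta$-PR} if, whenever $f,h\in H$ satisfy $\langle f,g\rangle\in\Theta\cdot\langle h,g\rangle$ for all $g\in\G$, we have $f\in\Theta\cdot h$.
\end{definition}

The choice $\Theta=\T$ gives classical phase retrieval (PR). Let $\cN(\C^d,\Theta)$ be the least size of a system doing $\Theta$-PR in $\C^d$, where $d\ge2$ throughout. In the classical case, $4d-2$ generic vectors suffice \cite{BCE}, and so do $4d-4$ \cite{CEHV}. The latter number is minimal for $d=2^k+1$ \cite{CEHV}, and it is minimal up to $O(\log d)$ for all $d$ \cite{HMW,WX}. It is not always minimal: $\cN(\C^4,\T)=11$ \cite{Vinzant,HK} and $\cN(\C^6,\T)\le19$ \cite{Kim}. It is, however, the exact threshold for generic systems, since Li \cite{Li} recently found an open set of systems of $4d-5$ vectors that fail PR.

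For other phase sets, two extreme cases are settled in \cite[Theorem 1.9, Corollary 1.10, Proposition 1.11]{LS}. If $\Theta$ is countable and $|\Theta|\ge3$, then $\cN(\C^d,\Theta)=2d$, and almost every system of $2d$ vectors does $\Theta$-PR. If $\Theta$ contains an arc, then $\Theta$-PR and PR coincide for finite systems. In the present paper we describe the transition between these cases.

We write $\dimB$ for upper box dimension and $\dim_P$ for packing dimension. Thus $\dim_P\Theta$ is the infimum of those $s$ for which $\Theta$ can be covered by countably many compact sets $K$ with $\dimB K\le s$; see \cite{Falconer}. Countable sets have packing dimension zero. Systems of $m$ vectors are identified with points of $\C^{d\times m}$. We put
\[
\gamma=\gamma(d)=2d-2-2^{\lceil\log_2d\rceil}.
\]
Then $0\le\gamma\le d-2$, and $\gamma=0$ exactly when $d-1$ is a power of two.

\begin{theorem}\label{thm:main}
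Let $0\le s<1$. There is a compact set $\Theta_s\subseteq\T$ with $\dimB\Theta_s\le s$ such that the following holds for all $d\ge2$ and $m\ge1$.
\begin{enumerate}
\item If $(2-s)m>4d-2$ and $\Theta\subseteq\T$ is any set with $\dim_P\Theta\le s$, then the systems in $\C^{d\times m}$ doing $\Theta$-PR contain a dense $G_\delta$-set of full Lebesgue measure.
\item If $(2-s)m\le4d-2$, then almost every $\G\in\C^{d\times m}$ does $\Theta_s$-PR if and only if it does PR.
\item If $(2-s)m\le4d-2-s\gamma$ and $m\le4d-5-\gamma$, then every $\G\in\C^{d\times m}$ fails $\Theta_s$-PR.
\end{enumerate}
\end{theorem}

To state the consequences for the minimality problem, let $\cN_{\rm ae}(\C^d,\Theta)$ be the least $m$ for which almost every system of $m$ vectors does $\Theta$-PR. Let $\cN_+(\C^d,\Theta)$ be the least $m$ for which the systems doing $\Theta$-PR do not form a null set. Finally, put
\[
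m_s(d)=\Big\lfloor\frac{4d-2}{2-s}\Big\rfloor+1 .
\]

\begin{corollary}\label{cor:min}
Let $d\ge2$ and $0\le s<1$.
\begin{enumerate}
\item We have
\begin{align*}
\max_{\dim_P\Theta\le s}\cN_{\rm ae}(\C^d,\Theta)&=\min\{m_s(d),\,4d-4\},\\
\max_{\dim_P\Theta\le s}\cN_{+}(\C^d,\Theta)&=\min\{m_s(d),\,\cN(\C^d,\T)\}.
\end{align*}
\item If $d-1$ is a power of two, then
\[
\max_{\dim_P\Theta\le s}\cN(\C^d,\Theta)=\min\{m_s(d),\,4d-4\},
\]
and the values of $\cN(\C^d,\Theta)$ for $|\Theta|\ge3$ are exactly $2d,2d+1,\dots,4d-4$.
\item If $|\Theta|\ge3$ and $\dim_P\Theta<1/d$, then $\cN(\C^d,\Theta)=2d$. If $d\ge3$ and $d-1$ is a power of two, then $\cN(\C^d,\Theta_{1/d})=2d+1$.
\end{enumerate}
\end{corollary}

In $\C^3$, for example, the worst-case minimal number is $6$ for $s<\frac13$, it is $7$ for $\frac13\le s<\frac47$, and it is $8$ for $s\ge\frac47$. Packing dimension cannot be replaced by Hausdorff dimension (Remark \ref{rem:hausdorff}).

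We do not know whether the formula for $\cN_+$ holds for $\cN$ in every dimension. When $\gamma>0$, a null set of special systems might do better than the formula predicts, and Theorem \ref{thm:main}(3) only limits how much better. We also do not determine $\cN(\C^d,\T)$.

Next, we consider exponential systems $E(\Lambda)=\{e^{2\pi i\lambda t}\}_{\lambda\in\Lambda}$ in $L^2[0,a]$, with $\Lambda\subseteq\R$. For $\Theta=\{1,-1\}$ the critical density is $2a$ \cite{Thakur,ADGT}. If $\Theta$ is the group of $n$-th roots of unity and $\Lambda$ is a lattice, then $E(\Lambda)$ does $\Theta$-PR precisely when $\Lambda$ has density at least $na$ \cite[Theorem 1.5]{LS}. Our second theorem shows that this growth in $n$ disappears after an arbitrarily small perturbation of the lattice. Let
\[
D^+(\Lambda)=\lim_{R\to\infty}\sup_{x\in\R}\frac{|\Lambda\cap[x,x+R]|}{R}
\]
denote the upper uniform density.

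\begin{theorem}\label{thm:exp}
Let $a>0$ and $0\le s<1$.
\begin{enumerate}
\item Let $\dimB\Theta\le s$, $D>2a/(1-s)$ and $0<\sigma<1$. Let $\Lambda=\{(n+\xi_n)/D\}_{n\in\Z}$, where the $\xi_n$ are independent and uniform on $[0,\sigma]$. Then, almost surely, $E(\Lambda)$ does $(\Theta\cup F)$-PR in $L^2[0,a]$ for all finite sets $F\subseteq\T$ simultaneously.
\item If $\Lambda\subseteq\R$ is uniformly discrete and $D^+(\Lambda)<2a/(1-s)$, then $E(\Lambda)$ fails $\Theta_s$-PR in $L^2[0,a]$.
\end{enumerate}
\end{theorem}

The sets in (1) are uniformly discrete of density $D$, so $2a/(1-s)$ is the critical density. We make no claim at the critical density itself. Here box dimension cannot be replaced by packing dimension (Remark \ref{rem:dense}).

Several of our methods have precedents. The proof of Theorem \ref{thm:main}(1) is a dimension count in the spirit of \cite{BCE,SYC}. Small sets containing all finite patterns go back to Davies, Marstrand and Taylor \cite{DMT}. Shmerkin and Suomala \cite{SS} found sharp dimension thresholds for patterns in random fractals; our sets $\Theta_s$ are deterministic and also cover the endpoint. Passing from one non-degenerate ambiguity to an open set of systems is the approach of \cite{Li}, and the use of varieties of odd degree in phase retrieval comes from \cite{CEHV}. The main additional step in Theorem \ref{thm:main}(3) is a descent that produces an ambiguity whose phases can be moved into $\Theta_s$. That small perturbations can improve the uniqueness properties of a lattice was observed, in a linear setting, by Landau \cite{Landau}.

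\textbf{Outline.} In Section \ref{sec:sets} we construct $\Theta_s$ and prove a criterion for the failure of $\Theta_s$-PR. Section \ref{sec:finite} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:min}. Section \ref{sec:exp} is devoted to Theorem \ref{thm:exp}.

\section{Phase sets of prescribed dimension}\label{sec:sets}

\subsection{A real form of the problem}

We use the following results of \cite{LS}.
\begin{itemize}
\item[(a)] If $\Theta'\subseteq\Theta$, then $\Theta$-PR implies $\Theta'$-PR (Lemma 2.2).
\item[(b)] $\G$ fails $\Theta$-PR if and only if there are linearly independent $f,h$ with $\langle f,g\rangle\in\Theta\cdot\langle h,g\rangle$ for all $g\in\G$ (Lemma 2.3).
\item[(c)] If $M$ is a M\"obius transform preserving $\T$, then $\Theta$-PR and $M(\Theta)$-PR are equivalent (Theorem 1.7).
\item[(d)] If $|\Theta|\ge3$, then no system of fewer than $2d$ vectors does $\Theta$-PR in $\C^d$ (Theorem 1.8).
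\end{itemize}

From now on we identify $\T$ with $\R/\Z$ through $x\mapsto e^{2\pi ix}$. In the coordinate $t=\tan\pi x$, the real affine maps are M\"obius transforms preserving $\T$. For $u,v\in H$ put
\[
[u,v]_x=\sin(\pi x)\,u-\cos(\pi x)\,v .
\]
Up to sign, this depends only on $x$ modulo $1$. If $f=u+iv$ and $h=u-iv$, then $f-e^{2\pi ix}h=-2ie^{\pi ix}[u,v]_x$. By (b), a system $\G$ therefore fails $\Theta$-PR if and only if there are linearly independent $u,v\in H$ and points $x_g\in\Theta$ with
\begin{equation}\label{eq:witness}
\langle[u,v]_{x_g},g\rangle=0,\qquad g\in\G .
\end{equation}

\subsection{Construction of $\Theta_s$}

Fix $s\in[0,1)$ and put $\delta_k=2^{-k^2}$. For integers $q,k_0\ge1$ and $P\subseteq\Z/q\Z$, let $K(q,k_0,P)$ be the set of $x\in\R/\Z$ such that
\[
\operatorname{dist}(x,\delta_k\Z)\le k\,\delta_{k+1}\quad\text{whenever } k\ge k_0\text{ and } (k\bmod q)\in P .
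\]
Let $K(q,k_0)$ be the union of these sets over all $P$ with $|P|\ge(1-s)q$. It is compact and contains $\delta_{k_0}\Z/\Z$.

\begin{lemma}\label{lem:set}
There is an infinite compact set $\Theta_s\subseteq\T$ with $\dimB\Theta_s\le s$ which contains a M\"obius image of every $K(q,k_0)$.
\end{lemma}

\begin{proof}
Write $N(K,\delta)$ for the least number of intervals of length $\delta$ covering $K$. Let $K=K(q,k_0,P)$ with $|P|\ge(1-s)q$. A dyadic interval of length $\delta_l$ consists of $2^{2l+1}$ dyadic intervals of length $\delta_{l+1}$. If $l\ge k_0$ and $(l\bmod q)\in P$, then at most $2l+2$ of them meet $K$. Hence
\[
\log_2N(K,\delta_k)\le\sum_{\substack{l<k\\(l\bmod q)\notin P}}(2l+1)+O(k\log k)\le sk^2+O(k\log k).
\]
Since $\log\delta_{k+1}/\log\delta_k\to1$, we obtain $\dimB K(q,k_0)\le s$.

In particular, each $K(q,k_0)$ misses an arc, so it has a M\"obius image contained in the interval $[-1,1]$ of the coordinate $t$. Enumerate these images as $K_1,K_2,\dots$. Choose $C_i$ with $N(K_i,\delta)\le C_i\delta^{-s-1/i}$ for $0<\delta\le1$, and then $\rho_i\downarrow0$ with $C_i\rho_i^{s+1/i}\le2^{-i}$. In the coordinate $t$, define
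\[
\Theta_s=\{0\}\cup\bigcup_{i\ge1}\rho_iK_i .
\]
This set is compact and infinite. Fix $i_0$ and $\delta<1$. The sets $\rho_iK_i$ with $\rho_i\le\delta$ lie in $[-\delta,\delta]$. If $\rho_i>\delta$ and $i\ge i_0$, then $N(\rho_iK_i,\delta)\le2^{-i}\delta^{-s-1/i_0}$. The finitely many sets with $i<i_0$ have upper box dimension at most $s$. Thus $\dimB\Theta_s\le s+1/i_0$ for every $i_0$.
\end{proof}

By (a) and (c), a system that fails $K(q,k_0)$-PR for some $q,k_0$ also fails $\Theta_s$-PR.

\subsection{A criterion for failure}

The next lemma moves all phases of an ambiguity into $K(q,k_0)$. It only requires that a proportion $1-s$ of them can be adjusted at a time.

\begin{lemma}\label{lem:hit}
Let $U$ be a neighbourhood of $0$ in a real Banach space $X$, and let $\alpha:U\to\ell^\infty(I,\R)$ be a $C^1$ map. Let $B_l\subseteq I$, $l\in\Z/q\Z$, be sets such that
\begin{enumerate}
\item every $i\in I$ belongs to $B_l$ for at least $(1-s)q$ values of $l$;
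\item for every $l$, the map $z\mapsto(D\alpha(0)z)|_{B_l}$ sends $X$ onto $\ell^\infty(B_l,\R)$.
\end{enumerate}
Then there are $z\in U$ and $k_0$ such that $\alpha_i(z)\in K(q,k_0)$ modulo $1$ for all $i\in I$.
\end{lemma}

\begin{proof}
By the Lyusternik--Graves theorem \cite[Chapter 5]{DR}, a $C^1$ map with surjective derivative at a point is open at a linear rate near that point. Hence there are $C,\rho>0$ with the following properties. The ball $\|z\|\le\rho$ lies in $U$, and $\alpha$ is $C$-Lipschitz on it. Moreover, if $\|z\|\le\rho$ and $y\in\ell^\infty(B_l,\R)$ has norm at most $\rho$, then some $z'\in U$ satisfies
\[
\|z'-z\|\le C\|y\|,\qquad\alpha(z')|_{B_l}=\alpha(z)|_{B_l}+y .
\]
Choose $k_0\ge2C^2$ with $(1+C)\sum_{k\ge k_0}\delta_k\le\rho$, and put $z_{k_0}=0$. Given $z_k$, choose $z_{k+1}$ such that $\|z_{k+1}-z_k\|\le C\delta_k$ and $\alpha_i(z_{k+1})\in\delta_k\Z$ for all $i\in B_{k\bmod q}$. All these points lie in the ball, and their limit $z$ satisfies $\|z-z_{k+1}\|\le2C\delta_{k+1}$. Consequently,
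\[
\operatorname{dist}(\alpha_i(z),\delta_k\Z)\le2C^2\delta_{k+1}\le k\delta_{k+1},\qquad k\ge k_0,\ i\in B_{k\bmod q}.
\]
Thus $\alpha_i(z)\in K(q,k_0,P_i)$, where $P_i=\{l:i\in B_l\}$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\G=\{g_j\}_{j=1}^m\subseteq\C^d$. Let $u,v:M\to\C^d$ and $x_1,\dots,x_m:M\to\R/\Z$ be smooth maps on a real manifold $M$. Suppose that, at every point, $u,v$ are linearly independent and $\langle[u,v]_{x_j},g_j\rangle=0$ for all $j$. Let $I$ be a set of indices such that each function $x_j$ equals some $x_i$ with $i\in I$. If at some point of $M$
\begin{equation}\label{eq:rank}
\rank\{dx_i:i\in S\}\ge(1-s)|S|\quad\text{for all }S\subseteq I,
\end{equation}
then $\G$ fails $\Theta_s$-PR.
\end{lemma}

\begin{proof}
Let $p/q\in[1-s,1]$ be the minimum of $\rank\{dx_i:i\in S\}/|S|$ over non-empty $S\subseteq I$. By Edmonds' theorem \cite{Edmonds}, a finite family of vectors splits into $q$ linearly independent subfamilies provided that each subfamily $F$ satisfies $|F|\le q\rank F$. This applies to the family consisting of $p$ copies of each $dx_i$. An independent subfamily contains at most one copy of each. We thus obtain $q$ sets $B_l\subseteq I$ such that $\{dx_i\}_{i\in B_l}$ is independent and every $i$ lies in exactly $p$ of the sets. Lemma \ref{lem:hit}, applied in a chart to local lifts of the $x_i$, gives a point of $M$ at which all $x_j$ belong to $K(q,k_0)$. The claim follows from \eqref{eq:witness}.
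\end{proof}

\section{$\Theta$-PR in $\C^d$}\label{sec:finite}

\subsection{Generic $\Theta$-PR}

Let $\mathcal I$ be the set of all $(u,v,x,\G)$, where $u,v\in\C^d$ are linearly independent, $x\in(\R/\Z)^m$, and $g_j\perp[u,v]_{x_j}$ for $j=1,\dots,m$. Since $[u,v]_{x_j}\ne0$, this is a real-analytic vector bundle of real rank $2(d-1)m$ over the connected manifold of triples $(u,v,x)$. Let $\pr:\mathcal I\to\C^{d\times m}$ be the projection to $\G$. By \eqref{eq:witness}, the systems failing $\Theta$-PR form the set $\pr(\{x\in\Theta^m\})$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Choose $s'>s$ with $(2-s')m>4d-2$. Cover $\Theta$ by an increasing sequence of compact sets $K_i$ with $\dimB K_i\le s'$. Every $x\in\Theta^m$ lies in some $K_i^m$, so the systems failing $\Theta$-PR lie in the $\sigma$-compact set $\bigcup_i\pr(\{x\in K_i^m\})$.

After multiplying $(u,v)$ by a complex scalar, we may assume that some coordinate of $u$ equals $1$. This leaves $4d-2$ real parameters for $(u,v)$. Hence $\pr(\{x\in K_i^m\})$ is covered by countably many Lipschitz images of bounded subsets of $K_i^m\times\R^{4d-2+2(d-1)m}$. Its Hausdorff dimension is at most
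\[
ms'+4d-2+2(d-1)m<2dm .
\]
The union is therefore a $\sigma$-compact null set, and its complement is a dense $G_\delta$-set of full measure.
\end{proof}

\subsection{Failure for almost every system}

\begin{lemma}\label{lem:example}
Let $2d\le m\le4d-5$ and $n=4d-2-m$. There is a point of $\mathcal I$ at which the map
\[
\Phi_B=\big(\pr,(x_j)_{j\in B}\big):\mathcal I\to\C^{d\times m}\times(\R/\Z)^B
\]
is a submersion for every $B\subseteq\{1,\dots,m\}$ with $|B|=n$.
\end{lemma}

\begin{proof}
Put $c=m-2d+1$, so that $1\le c\le2d-4$ and $n=2d-1-c$. Let $Q(t)=(t+i)^c\,t^{2d-4-c}$, and consider the complex space of rational functions
\[
V=\operatorname{span}\{1,\ t,\ t^{2l}/Q:\ 0\le l\le d-3\}.
\]
The space $Q\cdot(V+tV)$ is spanned by $1,t,\dots,t^{2d-5},Q,tQ,t^2Q$. Thus
\[
V+tV=\{P/Q:\deg P\le2d-2\}.
\]
This space has dimension $2d-1$, which forces $\dim V=d$. Identify $V$ with $\C^d$ and define $g_j$ by $\langle f,g_j\rangle=f(j)$ for $j=1,\dots,m$. Take $u=1$, $v=t$ and $\tan\pi x_j=j$.

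Near this point, $\mathcal I$ is defined by $\langle v,g_j\rangle-t_j\langle u,g_j\rangle=0$, where $t_j=\tan\pi x_j$. By the implicit function theorem, it suffices to show that the derivative of these equations with respect to $u$, $v$ and $(t_j)_{j\notin B}$ is onto $\C^m$. Its range is the image of the real-linear map
\[
(V+tV)\oplus\R^{B^c}\to\C^m,\qquad(\varphi,y)\mapsto(\varphi(j)-y_j)_{j=1}^m,
\]
where $y_j=0$ for $j\in B$. Both spaces have real dimension $2m$, so we only need injectivity.

Suppose that $\varphi=P/Q$ is real at $1,\dots,m$ and vanishes on $B$. Let $P^*$ be the polynomial with conjugate coefficients. Then
\[
P(t)(t-i)^c-P^*(t)(t+i)^c
\]
has degree at most $m-1$ and vanishes at $1,\dots,m$, so it is zero. Hence $(t+i)^c$ divides $P$. The quotient has degree at most $n-1$ and vanishes on $B$. Therefore $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
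If $m<2d$, every system fails both properties by (d). If $m\ge4d-4$, almost every system does PR \cite{CEHV}, and hence $\Theta_s$-PR by (a). So let $2d\le m\le4d-5$. In view of (a), we have to show that almost every system which fails PR also fails $\Theta_s$-PR.

Let $\Sigma\subseteq\mathcal I$ be the set where some $\Phi_B$ is not a submersion. Since $\mathcal I$ is connected and real-analytic, Lemma \ref{lem:example} shows that $\Sigma$ is a null set. By Sard's theorem and the coarea formula, almost every $\G$ is a regular value of $\pr$ such that $\Sigma\cap\pr^{-1}(\G)$ is null in the manifold $M=\pr^{-1}(\G)$.

If such a $\G$ fails PR, then $M$ is non-empty and so contains a point outside $\Sigma$. At this point any $n$ of the forms $dx_j|_M$ are independent. The hypothesis on $m$ says that $n\ge(1-s)m$, so
\[
\rank\{dx_j|_M:j\in S\}\ge\min\{|S|,n\}\ge(1-s)|S|
\]
for every $S$. Lemma \ref{lem:criterion} completes the proof.
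\end{proof}

\subsection{Failure for every system}

For a special system, the ambiguities may contain a large group of phases with few degrees of freedom, so that \eqref{eq:rank} fails. We show that such a group can be collapsed to at most two values without losing too much dimension.

In this subsection, a variety is an integral scheme of finite type over $\R$, and closed points are counted with their degree over $\R$. We use the intersection theory of divisors from \cite[Chapter 2]{Fulton}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We may assume that $m\ge2d$ by (d), and that $\G$ spans $\C^d$, since otherwise it fails by \cite[Lemma 2.1]{LS}. Regard $\C^d$ as $\R^{2d}$ and $\ell_j=\langle\cdot,g_j\rangle$ as a real-linear map to $\R^2$. Let $\mathrm{Gr}$ be the Grassmannian of planes $\Pi$ in $\R^{2d}$, viewed as a variety in its Pl\"ucker embedding. The condition $\Pi\cap\ker\ell_j\ne0$ is the vanishing of the linear form $\omega_j=\wedge^2\ell_j$ in the Pl\"ucker coordinates. Consider the projective $\R$-scheme
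\[
\mathcal F=\{(\Pi,L_1,\dots,L_m):L_j\subseteq\Pi\cap\ker\ell_j\}\subseteq\mathrm{Gr}\times(\P^{2d-1})^m,
\]
and let $w=-c_1(\wedge^2\Pi)$ be the Pl\"ucker class. We call a closed subvariety $C\subseteq\mathcal F$ of dimension $k$ \emph{odd} if $\deg(w^k\cap[C])$ is odd.

Let $\widetilde C\to C$ be the bundle of bases $(u,v)$ of $\Pi$, which is again a variety. The position of $L_j$ with respect to the basis defines a morphism $\tau_j:\widetilde C\to\P^1$. For $S\subseteq[m]=\{1,\dots,m\}$, let $\kappa_C(S)$ be the number of distinct morphisms among the $\tau_j$, $j\in S$. Let $\rho_C(S)$ be the dimension of the closure $T_C(S)$ of the image of $(\tau_j)_{j\in S}$. The set $T_C(S)$ is irreducible and invariant under $\mathrm{PGL}_2$, which acts $3$-transitively on $\P^1$. Hence
\begin{equation}\label{eq:three}
\rho_C(S)\ge\min\{\kappa_C(S),3\}.
\end{equation}

\textbf{Step 1: An odd subvariety.} We construct an odd $C$ with
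\begin{equation}\label{eq:invariant}
\dim C+3\ge(1-s)\,\kappa_C([m]).
\end{equation}
Put $r=d-\gamma-1\ge1$. The orthogonal complement of $g_1,\dots,g_{\gamma+1}$ has complex dimension at least $r$, so it contains a real subspace $U$ of dimension $2r-1$. The Schubert variety $\Omega=\{\Pi:\Pi\cap U\ne0\}$ has dimension $e=2d+2r-4$ and degree
\[
\binom{e}{2r-2}-\binom{e}{2r-3};
\]
see \cite[Example 14.7.11]{Fulton}. By the definition of $\gamma$, we have $e=2(2^\nu-1)$ with $\nu=\lceil\log_2d\rceil$. Lucas' theorem shows that the second binomial coefficient is even, and that the first is congruent to $\binom{2^\nu-1}{r-1}\equiv1$ modulo $2$. So $\Omega$ has odd degree.

The forms $\omega_1,\dots,\omega_{\gamma+1}$ vanish on $\Omega$. We cut by the remaining $m-\gamma-1$ forms one at a time, retaining a component of odd degree at each step. If a form vanishes identically on the current variety, we cut by another real hyperplane instead. The result is a variety $Y\subseteq\Omega$ of odd degree, on which all $\omega_j$ vanish, with
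\[
\dim Y=e-(m-\gamma-1)=4d-5-\gamma-m\ge0 .
\]
Over the function field $\R(Y)$, choose lines $L_j\subseteq\Pi\cap\ker\ell_j$ with $L_1=\dots=L_{\gamma+1}\subseteq\Pi\cap U$. The closure $C$ of this point of $\mathcal F$ is birational to $Y$, and hence odd. Since $\kappa_C([m])\le m-\gamma$, inequality \eqref{eq:invariant} follows from
\[
4d-2-\gamma-m\ge(1-s)(m-\gamma),
\]
which is the hypothesis $(2-s)m\le4d-2-s\gamma$.

\textbf{Step 2: Merging two phases.} We claim that if $C$ is odd, $k=\dim C\ge1$ and $\kappa_C(S)\ge3$, then there is an odd $C'\subseteq C$ with
\[
\dim C'=k-1,\qquad\rho_{C'}(S)\le\rho_C(S)-1 .
\]
Choose three indices in $S$ whose morphisms $\tau_j$ are distinct. For each pair $i,j$ among them, the wedge product $L_i\otimes L_j\to\wedge^2\Pi$ is not identically zero on $C$. It defines a Cartier divisor supported on $\{L_i=L_j\}$, of class $-c_1(L_i)-c_1(L_j)-w$. The sum of the three classes is congruent to $w$ modulo $2$. The sum of the three divisors therefore has odd degree against $w^{k-1}$, so one of its components $C'$ is odd. On $C'$ we have $L_i=L_j$ for one of the pairs. Thus $T_{C'}(S)$ is a proper closed subset of the irreducible set $T_C(S)$, which proves the claim.

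\textbf{Step 3: Descent.} Let $C$ have minimal dimension among the odd subvarieties satisfying \eqref{eq:invariant}. We claim that
\begin{equation}\label{eq:dense}
\rho_C(S)\ge(1-s)\,\kappa_C(S)\quad\text{for all }S\subseteq[m].
\end{equation}
Suppose that $S$ violates this. Then $\kappa_C(S)>3$ by \eqref{eq:three}, and $\rho_C(S)\le\dim C+2$ by \eqref{eq:invariant}. Apply Step 2 repeatedly, for as long as $\kappa(S)\ge3$. The inequality $\rho(S)\le\dim+2$ is preserved, so \eqref{eq:three} guarantees that the dimension is positive whenever we need it to be.

Before the last application we still have $\rho(S)\ge3$. The process therefore stops after $p$ steps, with $1\le p\le\rho_C(S)-2$, at an odd $C'$ with $\kappa_{C'}(S)\le2$. In particular $\kappa_{C'}([m])\le\kappa_C([m])-\kappa_C(S)+2$. It follows that
\begin{align*}
\dim C'+3&\ge\dim C+3-\rho_C(S)+2\\
&>(1-s)\big(\kappa_C([m])-\kappa_C(S)\big)+2\ \ge\ (1-s)\,\kappa_{C'}([m]).
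\end{align*}
This contradicts the minimality of $C$.

\textbf{Step 4: Real points.} Let $k=\dim C$. A general real linear projection of Pl\"ucker space exhibits $\R(C)$ as an extension of $\R(y_1,\dots,y_k)$ of the odd degree $\deg(w^k\cap[C])$. Hence $\R(C)$ is formally real, and so is its purely transcendental extension $\R(\widetilde C)$. By the Artin--Lang theorem \cite[Chapter 4]{BCR}, the manifold $M$ of smooth real points of $\widetilde C$ is Zariski dense. By generic smoothness, it contains a point at which $(\tau_j)_{j\in S}$ has rank $\rho_C(S)$ for every $S$.

On $M$, write $L_j=\R\,[u,v]_{x_j}$. Then $x_j\in\R/\Z$ is the coordinate $\tau_j$ composed with a diffeomorphism, and $\langle[u,v]_{x_j},g_j\rangle=0$. The vectors $u,v\in\C^d$ are independent over $\R$. They are also independent over $\C$. Indeed, if $v=cu$ with $c\notin\R$, then $\sin\pi x_j-c\cos\pi x_j\ne0$, so $u$ is orthogonal to the spanning system $\G$, which is impossible.

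Let $I$ contain one index for each of the distinct morphisms $\tau_j$. Then \eqref{eq:dense} gives \eqref{eq:rank}, and Lemma \ref{lem:criterion} shows that $\G$ fails $\Theta_s$-PR.
\end{proof}

\subsection{The minimality problem}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Theorem \ref{thm:main}(1) gives $\cN\le\cN_+\le\cN_{\rm ae}\le m_s(d)$ whenever $\dim_P\Theta\le s$. By (a) and \cite{CEHV}, also $\cN_{\rm ae}\le4d-4$. A system fails PR exactly when $\langle Ag_j,g_j\rangle=0$ for all $j$ and some Hermitian $A$ of norm one and rank at most two \cite[Lemma 9]{BCMN}. By compactness, the systems doing PR form an open set. Hence $\cN_+\le\cN(\C^d,\T)$.

Now let $m<m_s(d)$, that is, $(2-s)m\le4d-2$. If $m\le4d-5$, a set of systems of positive measure fails PR, by \cite{Li} or by (d) and Lemma \ref{lem:example}. If $m<\cN(\C^d,\T)$, all systems fail PR. Theorem \ref{thm:main}(2) thus shows that $\Theta_s$ attains both maxima in (1).

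The formula in (2) follows from Theorem \ref{thm:main}(3) with $\gamma=0$, and it is attained by $\Theta_s$. For $2d\le m\le4d-4$, the choice $s=2-(4d-2)/(m-1)$ gives $m_s(d)=m$. No other values occur, by (d). Finally, (3) follows from (d) and (2), since $m_s(d)=2d$ for $s<1/d$ and $m_{1/d}(d)=2d+1$.
\end{proof}

\begin{remark}\label{rem:hausdorff}
Suppose that $\Theta$ contains, in the coordinate $t$, an affine copy of every finite subset of $\R$. An ambiguity for a finite system involves only finitely many phases. By (a) and (c), $\Theta$-PR is then equivalent to PR for finite systems. This applies to every set of positive Lebesgue measure, by the density theorem. It also applies to the compact sets of Hausdorff dimension zero constructed in \cite{DMT}.
\end{remark}

\section{Exponential systems}\label{sec:exp}

By scaling we may assume that $a=1$. Let $PW$ be the space of entire functions of exponential type at most $\pi$ which belong to $L^2(\R)$, and put $\sinc z=\sin(\pi z)/(\pi z)$. By the Paley--Wiener theorem and \eqref{eq:witness}, the system $E(\Lambda)$ fails $\Theta$-PR if and only if there are linearly independent $u,v\in PW$ and $x_\lambda\in\Theta$ with
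\begin{equation}\label{eq:pw}
[u,v]_{x_\lambda}(\lambda)=0,\qquad\lambda\in\Lambda .
\end{equation}

We may take $u$ and $v$ to be real on $\R$. Indeed, \eqref{eq:pw} is inherited by $\operatorname{Re}(cu),\operatorname{Re}(cv)$ for every $c\in\T$. Choose two real points at which the values $A,B\in\C^2$ of $(u,v)$ are independent. Then $\det(\operatorname{Re}cA,\operatorname{Re}cB)$ is a trigonometric polynomial in $c$ whose coefficient of $c^2$ is $\det(A,B)/4\ne0$. So the real parts are independent for some $c$.

\subsection{Random perturbations of a lattice}

The proof is a union bound over a net of pairs $(u,v)$. The difficulty is that the Wronskian of $u,v$ may be very small at many sample points. We choose a scale at which this event is itself an unlikely coincidence.

\begin{proof}[Proof of Theorem \ref{thm:exp}(1)]
Write $\lambda_n=(n+\xi_n)/D$. Fix a small $\eta>0$ such that
\begin{equation}\label{eq:eta}
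2D(1-\eta)(1-s-4\eta)>4(1+\eta)^2 .
\end{equation}
For a large integer $R$, let $I_R=\{n:|n|\le DR-1\}$. The cell $[n/D,(n+1)/D]$ contains $\lambda_n$, has length less than $\frac12$, and lies in $[-R,R]$ if $n\in I_R$. Let $\mathcal B$ be the set of entire functions of type at most $\pi$ which are real and bounded by $1$ on $\R$. Their derivatives of each order are uniformly bounded on horizontal strips. Constants $C$ do not depend on $R$ or on the functions in $\mathcal B$.

\textbf{Step 1: A net.} Let $c_0=\eta^2/2$, $b=1+\eta$ and $e^{-c_0R}\le r\le1$. Divide $\mathcal B$ into at most $(3/r)^{2b^2R+1}$ classes, such that two functions in a class differ by at most $r$ at all points $n/b$ with $|n/b|\le bR$. Fix a representative of each class.

Let $h$ be the difference of two functions in the same class, and put $N=\lfloor\eta^2R\rfloor$. The function $\zeta\mapsto h(\zeta)\sinc(\eta(\zeta-z)/N)^N$ has type at most $\pi b$ and lies in $L^2(\R)$. The sampling formula at $\zeta=z$ gives
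\[
h(z)=\sum_{n\in\Z}h(n/b)\,\sinc\Big(\frac{\eta(n/b-z)}{N}\Big)^N\sinc(bz-n).
\]
Let $|\operatorname{Re}z|\le R+1$ and $|\operatorname{Im}z|\le1$. The terms with $|n/b|\le bR$ contribute at most $CRr$. Each of the other terms is at most $C\theta_n^N$, where $\theta_n=N/(\pi\eta|n/b-z|)\le\frac12$ for large $R$. Their sum is at most $C2^{-N}\sum\theta_n^2\le CR2^{-N}\le CRr$. By Cauchy's estimates, for every fixed $k$,
\begin{equation}\label{eq:net}
|h^{(k)}|\le C_kRr\quad\text{on }[-R,R].
\end{equation}

\textbf{Step 2: The Wronskian.} We claim that there is an integer $J$, depending only on $\eta$, with the following property. Let $u,v\in\mathcal B$ be independent, let $W=u'v-uv'$, and let $\beta>0$. Then for all sufficiently large $R$, and all but at most $\eta|I_R|/2$ indices $n\in I_R$,
\begin{equation}\label{eq:jet}
\max_{0\le k\le J}|W^{(k)}(x)|\ge e^{-\beta R}\quad\text{throughout the $n$-th cell.}
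\end{equation}

The function $W\not\equiv0$ is bounded on $\R$ and has type at most $2\pi$. By Jensen's formula it has at most $C_0R$ zeros in $|z|\le2R$ for large $R$, where $C_0$ is absolute. Each zero lies in at most $7D$ of the discs $\Delta_n=\{|z-n/D|<3\}$. So if $J\ge28C_0/\eta$, at most $\eta|I_R|/4$ of the discs $\Delta_n$, $n\in I_R$, contain more than $J$ zeros.

Moreover, $\int|\log|W(x)||\,(1+x^2)^{-1}dx<\infty$; see \cite[Chapter III]{Koosis}. Hence $\int_{-R}^R|\log|W||=o(R^2)$. Thus all but $o(R)$ of the cells contain a point $x_0$ with $|W(x_0)|\ge e^{-\beta R/8}$.

Consider an index $n$ which is exceptional in neither sense. Write $W=PH$, where $P$ is the monic polynomial formed from the zeros of $W$ in $\Delta_n$. Since $|P|\ge1$ on $|z-n/D|=4$, we have $|H|\le C$ on $\Delta_n$. Also, $H$ has no zeros in $\Delta_n$, and $|H(x_0)|\ge4^{-J}e^{-\beta R/8}$. Harnack's inequality for $\log(C/|H|)$ gives
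\[
|1/H(z)|\le Ce^{7\beta R/8},\qquad|z-n/D|\le2 .
\]
By Cauchy's estimates, the derivatives of $1/H$ up to order $J$ obey a bound of the same form on the cell. The derivative of $P=W/H$ of order $\deg P\le J$ is at least $1$. Leibniz's rule now gives \eqref{eq:jet} for large $R$.

\textbf{Step 3: Choice of scale.} Fix an integer $L\ge2(J+1)/\eta$, and put $r_l=\exp(-c_0\eta^lR)$ and $\beta=c_0\eta^L$. For each $r\in\{r_0,\dots,r_{L-1}\}$, fix an $r$-net $Y_r$ of $\Theta$ with at most $r^{-s-\eta}$ points, which is possible for large $R$. Fix also an $r$-net $Z_r$ of $\R/\Z$ with at most $2/r$ points.

Suppose that $E(\Lambda)$ fails $(\Theta\cup F)$-PR for some finite $F$. Take independent $u,v\in\mathcal B$ satisfying \eqref{eq:pw}, and let $R$ be sufficiently large in terms of $u$, $v$ and $F$. The intervals $(r_l,r_{l+1})=(r_l,r_l^\eta)$, $0\le l<L$, are disjoint. One of them, say $(r,r^\eta)$, therefore contains at most $\eta|I_R|/2$ of the numbers $|W^{(k)}(\lambda_n)|$ with $n\in I_R$ and $k\le J$. Note that $r^\eta\le e^{-\beta R}$. By Step 2, at least $(1-\eta)|I_R|$ indices $n$ have the following property: each of the numbers $|W^{(k)}(\lambda_n)|$, $k\le J$, is either at most $r$ or at least $r^\eta$, and the second alternative occurs for some $k$.

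Choose $Z\subseteq Z_r$ with $|Z|\le\sqrt R$ such that $F$ lies within distance $r$ of $Z$. For an index $n$ as above, let $k$ be minimal with $|W^{(k)}(\lambda_n)|\ge r^\eta$. We find a function $\varphi$ with
\[
|\varphi(\lambda_n)|\le Cr,\qquad|\varphi'(\lambda_n)|\ge r^\eta/3 .
\]
If $k\ge1$, take $\varphi=W^{(k-1)}$. If $k=0$, choose $y\in Y_r\cup Z$ within distance $r$ of $x_{\lambda_n}$, and take $\varphi=[u,v]_y$. The first bound then follows from \eqref{eq:pw}. The second follows from $W=\varphi'\psi-\varphi\psi'$, where $\psi=\cos(\pi y)u+\sin(\pi y)v$.

Now replace $u,v$ by their representatives $u_0,v_0$ from Step 1, with Wronskian $W_0$. By \eqref{eq:net}, the following event $A_R$ occurs. There are a scale $r$, representatives $u_0,v_0$, a set $Z\subseteq Z_r$ with $|Z|\le\sqrt R$, and at least $(1-\eta)|I_R|$ indices $n\in I_R$, such that for each of these indices
\begin{equation}\label{eq:event}
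|\varphi(\lambda_n)|\le CRr,\qquad|\varphi'(\lambda_n)|\ge r^\eta/4
\end{equation}
holds for some
\[
\varphi\in\{W_0^{(k)}:k<J\}\cup\{[u_0,v_0]_y:y\in Y_r\cup Z\}.
\]
The definition of $A_R$ involves neither $u,v$ nor $F$. Failure for some finite $F$ thus implies that $A_R$ occurs for all large $R$. It remains to prove that $\P(A_R)\to0$.

\textbf{Step 4: The union bound.} Fix $r,u_0,v_0$ and $Z$. For large $R$ there are at most $2r^{-s-\eta}$ functions $\varphi$, and each satisfies $|\varphi''|\le C$. Cut a cell into $O(r^{-\eta})$ intervals, on each of which $\varphi'$ varies by less than $r^\eta/8$. On each of these intervals, the solutions of \eqref{eq:event} have measure at most $CRr^{1-\eta}$. Since $\lambda_n$ has density at most $D/\sigma$, the probability that \eqref{eq:event} holds for some $\varphi$ is at most
\[
CR\,r^{1-s-3\eta}\le r^{1-s-4\eta}.
\]
These events are independent for distinct $n$. Summing over all choices gives
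\[
\P(A_R)\le\sum_{r}2^{|I_R|}\,(3/r)^{4b^2R+2+\sqrt R}\;r^{(1-s-4\eta)(1-\eta)|I_R|}.
\]
Here $|I_R|=2DR+O(1)$, there are $L$ scales, and $r\le e^{-\beta R}$. By \eqref{eq:eta}, the right-hand side is at most $e^{-cR^2}$ for some $c>0$ and all large $R$.
\end{proof}

\subsection{Failure below the critical density}

We use Beurling's interpolation theorem \cite{Beurling}. It states that if $\Lambda'\subseteq\R$ is uniformly discrete and $D^+(\Lambda')<2b$, then every bounded sequence on $\Lambda'$ is the restriction of a bounded function with spectrum in $[-b,b]$. Spectra refer to the characters $e^{2\pi i\xi x}$.

\begin{proof}[Proof of Theorem \ref{thm:exp}(2)]
Choose a rational number $p/q\in[1-s,1]$ and $0<b<b'<1$ with $(p/q)D^+(\Lambda)<2b$. Enumerate $\Lambda=\{\lambda_n\}$ increasingly by consecutive integers, and put
\[
B_l=\{\lambda_n:(n+l\bmod q)\in\{0,\dots,p-1\}\},\qquad l\in\Z/q\Z .
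\]
Every point of $\Lambda$ lies in $p$ of these sets, and $D^+(B_l)\le(p/q)D^+(\Lambda)<2b$.

Let $X$ be the space of bounded complex functions with spectrum in $[-b'/2,b'/2]$, regarded as a real Banach space under the supremum norm. For $\|h\|<\frac12$, define
\[
\alpha_\lambda(h)=\{b\lambda\}+\frac1\pi\operatorname{Im}\log\big(1+e^{-\pi ib\lambda}h(\lambda)\big),\qquad\lambda\in\Lambda,
\]
where $\{\cdot\}$ denotes the fractional part. This is a $C^1$ map into $\ell^\infty(\Lambda,\R)$, and
\[
(D\alpha(0)h)_\lambda=\tfrac1\pi\operatorname{Im}\big(e^{-\pi ib\lambda}h(\lambda)\big).
\]

We verify the surjectivity required in Lemma \ref{lem:hit}. Given bounded real data on $B_l$, Beurling's theorem provides a bounded real interpolant $y$ with spectrum in $[-b,b]$. Choose a real $\chi\in C_c^\infty(\R)$ which vanishes on $[(b'-b)/2,\infty)$ and satisfies $\chi(\xi)+\chi(-\xi)=1$ near $[-b,b]$. Let $y_-$ be the convolution of $y$ with the inverse Fourier transform of $\chi$. Then $y_-$ is bounded, its spectrum lies in $[-b,(b'-b)/2]$, and $y=2\operatorname{Re}y_-$. Hence $h(x)=2\pi i\,e^{\pi ibx}y_-(x)$ belongs to $X$, and $D\alpha(0)h=y|_\Lambda$.

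Lemma \ref{lem:hit} now gives $h$ and $k_0$ such that $\alpha_\lambda(h)\in K(q,k_0)$ modulo $1$ for all $\lambda\in\Lambda$. On $\R$, write $e^{\pi ibx}+h(x)=u(x)+iv(x)$ with $u,v$ real. The argument of this function at $\lambda$ is $\pi\alpha_\lambda(h)$ modulo $\pi$, so $[u,v]_{\alpha_\lambda(h)}(\lambda)=0$. A continuous branch of the argument equals $\pi bx+O(1)$ and is not constant, so $u,v$ are linearly independent. Multiplying both by $\sinc((1-b')x)$ produces independent elements of $PW$ satisfying \eqref{eq:pw}. Thus $E(\Lambda)$ fails $K(q,k_0)$-PR, and hence $\Theta_s$-PR.
\end{proof}

\begin{remark}\label{rem:dense}
If $\Theta$ is dense in $\T$, even if it is countable, then $E(\Lambda)$ fails $\Theta$-PR for every countable $\Lambda=\{\lambda_1,\lambda_2,\dots\}\subseteq\R$. To see this, start with independent real $u,v\in PW$ such that $u$ has no real zeros. At step $n$, add to $v$ a small real element of $PW$ vanishing at $\lambda_1,\dots,\lambda_{n-1}$, chosen so that $v(\lambda_n)/u(\lambda_n)\in\tan(\pi\Theta)$. If the norms of these corrections have a sufficiently small sum, the limiting pair is independent and satisfies \eqref{eq:pw}.
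\end{remark}

\end{document}
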